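\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\kraj}{Kraj\'{\i}{\v{c}}ek}
\newcommand{\sot}{\ensuremath{{\sf S}^1_2}}
\newcommand{\gnum}[1]{\ulcorner #1\urcorner}
\newcommand{\NU}{\mathfrak N_U}
\newcommand{\esb}{\exists\Sigma^{\sf b}_1}
\newcommand{\con}{{\sf con}}
\newcommand{\incon}{{\sf incon}}
\newcommand{\prov}{{\sf prov}}
\newcommand{\prf}{{\sf proof}}

\title{One Fixed Point for Two Theorems on \kraj-Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser recently proved that a c.e.\ theory whose self-interpretations are all invertible in ${\sf INT}_3$
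is a \kraj-theory, and that a sequential c.e.\ theory is a \kraj-theory precisely if its self-interpretations
are all initial. We give a shorter proof of both results. For any theory that is not \kraj, a single fixed
point produces a self-interpretation that is neither invertible nor initial. The construction does not use
sequentiality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the self-interpretations of a c.e.\ theory $U$. Call $U$ a \emph{\kraj-theory} if, in each
interpretation of the weak arithmetic \sot, it proves some restricted inconsistency statement for itself.
The notion has its origin in \cite{Kra87}. In \cite{Vis26}, Albert Visser established two theorems about it.
\begin{itemize}
\item
If every self-interpretation of $U$ is invertible in the category ${\sf INT}_3$, then $U$ is a \kraj-theory
\cite[Theorem 4.6]{Vis26}. This applies in particular to theories that are rigid in the sense studied by
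Engler and Zayton \cite{EZ26}.
\item
For consistent sequential $U$, three properties coincide: being a \kraj-theory, having only initial
self-interpretations, and having only strongly initial ones \cite[Theorem 5.13]{Vis26}.
\end{itemize}

The hard part of each theorem is to find a suitable self-interpretation of a theory that is \emph{not} \kraj.
Visser gives two arguments. For the first theorem, he passes to a finite extension by a Rosser sentence and
applies the Liar to an interpretation with a truth predicate. For the second, he transfers initiality to that
extension, uses an interpretation with a satisfaction predicate to intersect all definable cuts, and thus
obtains a least interpretation of \sot. He then derives a contradiction by means of another fixed point, the
L\"ob conditions for a modified provability predicate, and results of Wilkie and Paris on cuts.

We replace both arguments by one. Let $N$ witness that $U$ is not \kraj. We take a $\Sigma^0_1$-sentence
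$\sigma$ that says, roughly:
\begin{quote}
The theory `$U$ plus $\sigma$ in every interpretation of \sot' turns out to be inconsistent before a
$U$-proof of $\sigma^N$ appears.
\end{quote}
Provable $\Sigma$-completeness shows that $U\nvdash\sigma^N$. It follows that $\neg\,\sigma$ implies all
restricted consistency statements for the theory mentioned in $\sigma$, so $U+\neg\,\sigma^N$ interprets that
theory. Extended by the identity in case $\sigma^N$, this interpretation is neither invertible nor initial.
Besides routine arithmetisation, the argument needs only provable $\Sigma$-completeness and the plain
Interpretation Existence Lemma. It also shows that initiality of all self-interpretations implies the \kraj\
property for arbitrary c.e.\ theories, sequential or not.

The closest earlier work is \cite[Theorem A.1]{Vis26}. Our fixed point is a modification of the one used there
for reflexive sequential theories, which belongs to the family of arguments going back to Shepherdson
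\cite{She61}. Visser's sentence speaks about the inconsistency of $U$. Ours speaks about the inconsistency of
the theory to be interpreted, and its negation serves as the finite extension. This removes the need for
reflexivity, for the L\"ob argument and for a separate Rosser sentence. Sentences that assert their own
refutability were used by Jeroslow \cite{Jer73}. Deriving an infinite set of sentences from one self-referential
sentence is a classical technique, see \cite{Lin97}. The case distinction with the identity is familiar from
proofs of Feferman's theorem on the interpretability of inconsistency \cite{Fef60}. For the easy direction of
the second theorem we keep Visser's argument, and write it out in full.

\subsection{Contents}
Section~\ref{basics} fixes notation and states the standard facts that we use. In Section~\ref{nonkraj} we
construct the self-interpretation and obtain the first theorem. Section~\ref{seq} completes the proof of the
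second. No result of \cite{Vis26} is assumed.

\subsection{AI Statement}
The argument and the text of this note were produced by an AI system.

\section{Definitions and Standard Facts}\label{basics}

Our terminology agrees with \cite{Vis26}. Facts~\ref{pudlak} and~\ref{locref} are needed only in
Section~\ref{seq}.

\subsection{Theories}
Theories have a finite signature and a $\Delta^{\sf b}_1$-definition of their axiom set. We arithmetise in Buss'
theory \sot, which is finitely axiomatisable and proves all true bounded sentences; see \cite{Bus86,HP93}.
We do not distinguish a number from its numeral. An $\esb$-formula is a $\Sigma^{\sf b}_1$-formula preceded by
existential quantifiers.

The $\Delta^{\sf b}_1$-formula $\prf_U(y,z)$ says that $y$ is a $U$-proof of $z$. An \emph{$x$-proof} is a proof
whose non-logical axioms have G\"odel number $\leq x$ and whose formulas have depth of quantifier alternations
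$\leq x$; see \cite[Section 2]{Vis19}. The $\esb$-formula $\prov_{U,x}(z)$ says that $z$ has an $x$-proof in $U$.
It is \sot-provably monotone in $x$. We write $\incon_x(U)$ for $\prov_{U,x}(\gnum\bot)$ and $\con_x(U)$ for its
negation.

\subsection{Interpretations}
We write $K:U\rhd V$ if $K$ interprets $V$ in $U$, and $\phi^K$ for the translation of $\phi$. The composition
$K\circ M$ translates $\phi$ as $\phi^{MK}:=(\phi^M)^K$. If $K_0:(U+\phi)\rhd V$ and $K_1:(U+\neg\,\phi)\rhd V$,
then $K_0\langle\phi\rangle K_1:U\rhd V$ is defined by cases, acting as $K_0$ under $\phi$ and as $K_1$ otherwise.
We use ${\sf ID}$ for interpretations based on the identity translation.

Let $\NU$ be the set of all $N:U\rhd\sot$. It is c.e., because \sot\ is finitely axiomatisable.
\begin{itemize}
\item
$U$ is a \emph{\kraj-theory} if for each $N\in\NU$ there is an $n$ with $U\vdash\incon^N_n(U)$.
\item
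$K:U\rhd U$ is \emph{invertible in ${\sf INT}_3$} if there is a $Q:U\rhd U$ such that $U$ proves
$\phi^{KQ}\leftrightarrow\phi$ and $\phi^{QK}\leftrightarrow\phi$, for all sentences $\phi$.
\end{itemize}

\begin{fact}[Provable $\Sigma$-Completeness]\label{compl}
Let $M\in\NU$ and let $\sigma$ be an $\esb$-sentence. Then
$\sot\vdash\sigma\to\prov_{U,m}(\gnum{\sigma^M})$, for some $m$.
\end{fact}

This is Buss' completeness theorem \cite[Chapter 7]{Bus86}. The proofs it constructs have a standard bound on
their complexity, and translation by $M$ preserves this feature. See
\cite[Lemma 2.2, Remarks 2.3 and 3.4]{Joo16}.

\begin{fact}[Interpretation Existence Lemma, \cite{Vis17}]\label{iel}
For every theory $V$, the theory $\sot+\{\con_n(V)\mid n\in\omega\}$ interprets $V$.
\end{fact}

\subsection{Initiality}
Let $M,N\in\NU$. The sentence $F:M\preceq N$ says that the formula $F$ defines an isomorphism from $M$ onto a
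downward closed substructure of $N$, with respect to the full signature of \sot. Bounded formulas are absolute
under such embeddings, by induction on formulas. So, for $\esb$-sentences $\sigma$, we have \emph{persistence}:
\[
U\vdash \big((F:M\preceq N)\wedge\sigma^M\big)\to\sigma^N .
\]
We write $M\preceq_U N$ if $U\vdash F:M\preceq N$ for some $F$. We write $M\prec^+_U N$ if, in addition,
$U\vdash\neg\,(G:N\preceq M)$ for every formula $G$.
\begin{itemize}
\item
$K:U\rhd U$ is \emph{initial} if for each $N\in\NU$ there is an $M\in\NU$ with $K\circ M\preceq_U N$.
\item
$K$ is \emph{strongly initial} if the same holds with $\prec^+_U$ in place of $\preceq_U$.
\end{itemize}
A \emph{cut} of $N$ is a definable, $U$-provably downward closed substructure of $N$. In particular, it is closed
under the smash function. A cut of $N$ is again an element of $\NU$.

\subsection{Sequentiality}
A theory is \emph{sequential} if it interprets adjunctive set theory without relativising the quantifiers or
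changing identity. We use two classical properties of such theories, both stemming from Pudl\'ak \cite{Pud85}.
See also \cite{HP93} and \cite[Section 2]{Vis19}.

\begin{fact}[Pudl\'ak's Lemma]\label{pudlak}
If $U$ is sequential and $M,N\in\NU$, then some cut $P$ of $M$ satisfies $P\preceq_U N$.
\end{fact}

\begin{fact}[Local Reflexivity]\label{locref}
If $U$ is sequential, then for each $n$ there is an $N\in\NU$ with $U\vdash\con^N_n(U)$.
\end{fact}

\section{Theories that are not \kraj}\label{nonkraj}

Throughout this section, $U$ is an arbitrary c.e.\ theory.

\subsection{The Fixed Point}
For an arithmetical sentence $\psi$, let
\[
U[\psi]:=U+\{\psi^M\mid M\in\NU\}.
\]
The displayed axioms can be enumerated uniformly in $\psi$. Following Craig, we take as the official axioms the
$k$-fold conjunctions $\chi\wedge\dots\wedge\chi$ such that $\chi$ is enumerated within $k$ steps. This set is
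defined by one $\Delta^{\sf b}_1$-formula with the code of $\psi$ as a parameter. Thus $\incon_x(U[z])$ is an
$\esb$-formula in $x$ and $z$.

Our one preparatory lemma says that, if $\sigma$ holds, then the new axioms of $U[\sigma]$ are redundant.

\begin{lem}\label{redundant}
Let $\sigma$ be an $\esb$-sentence. For each $n$ there is an $m$ such that
\[
\sot+\sigma\vdash\incon_n(U[\sigma])\to\incon_m(U).
\]
\end{lem}

\begin{proof}
Let $\chi_1,\dots,\chi_r$ be the axioms of $U[\sigma]$ with G\"odel number $\leq n$. Since $n$ is standard, \sot\
verifies that this list is complete. Each $\chi_i$ is a conjunction of copies of a $U$-axiom or of some $\sigma^M$.
So, by Fact~\ref{compl}, there is an $m\geq n$ with $\sot+\sigma\vdash\prov_{U,m}(\gnum{\chi_i})$ for
$i=1,\dots,r$.

We reason in $\sot+\sigma$. Given an $n$-proof of $\bot$ in $U[\sigma]$, replace each axiom $\chi_i$ by an
$m$-proof of it in $U$. This p-time operation yields an $m$-proof of $\bot$ in $U$.
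\end{proof}

\begin{theorem}\label{fixed}
Suppose $N\in\NU$ and $U\nvdash\incon^N_n(U)$ for all $n$. Then there is an $\esb$-sentence $\sigma$ such that
\begin{enumerate}[\upshape i.]
\item
$U\nvdash\sigma^N$;
\item
$(U+\neg\,\sigma^N)\rhd U[\sigma]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Fixed Point Lemma provides a $\sigma$ with
\begin{equation}\label{fp}
\sot\vdash\sigma\leftrightarrow
\exists x\,\big(\incon_x(U[\sigma])\wedge\forall y<|x|\;\neg\,\prf_U(y,\gnum{\sigma^N})\big).
\end{equation}
Here $|x|$ is the binary length of $x$, so the quantifier over $y$ is sharply bounded. Diagonalisation only adds
existential quantifiers over values of p-time functions. Hence we may take $\sigma$ to be $\esb$.

\medskip\noindent
\emph{Ad \textup(i\textup):}
Suppose $p$ is a $U$-proof of $\sigma^N$. Then \sot\ proves $\prf_U(p,\gnum{\sigma^N})$, and so it proves that
any witness $x$ in \eqref{fp} has $|x|\leq p$, whence $x<2^p$. Therefore
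$\sot+\sigma\vdash\incon_{2^p}(U[\sigma])$. By Lemma~\ref{redundant}, $\sot+\sigma\vdash\incon_m(U)$ for some $m$.
Since $U\vdash\sigma^N$, we get $U\vdash\incon^N_m(U)$, contrary to the hypothesis.

\medskip\noindent
\emph{Ad \textup(ii\textup):}
By (i), for every $n$, the bounded sentence $\forall y<|n|\;\neg\,\prf_U(y,\gnum{\sigma^N})$ is true and hence
provable in \sot. Taking $x:=n$ in \eqref{fp}, we find
\[
\sot+\neg\,\sigma\vdash\con_n(U[\sigma]),\quad\text{for every }n.
\]
By Fact~\ref{iel}, $\sot+\neg\,\sigma$ interprets $U[\sigma]$. Finally, $N$ interprets $\sot+\neg\,\sigma$ in
$U+\neg\,\sigma^N$.
\end{proof}

\subsection{The Self-Interpretation}
We now turn the interpretation of Theorem~\ref{fixed} into a self-interpretation.

\begin{theorem}\label{main}
If $U$ is not a \kraj-theory, then it has a self-interpretation that is neither invertible in ${\sf INT}_3$ nor
initial.
\end{theorem}

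\begin{proof}
Choose an $N$ witnessing that $U$ is not \kraj. Theorem~\ref{fixed} gives $\sigma$ with $U\nvdash\sigma^N$ and
$H:(U+\neg\,\sigma^N)\rhd U[\sigma]$. Viewing $H$ as an interpretation of $U$, we put
\[
K:={\sf ID}\langle\sigma^N\rangle H:U\rhd U .
\]
Under $\neg\,\sigma^N$, the interpretation $K$ acts as $H$. So
\begin{equation}\label{all}
U+\neg\,\sigma^N\vdash\sigma^{MK},\quad\text{for all }M\in\NU .
\end{equation}

\noindent
\emph{$K$ is not invertible.}
Under $\sigma^N$, the interpretation $K$ is the identity, so $U+\sigma^N\vdash\sigma^{NK}$. Together with
\eqref{all} for $M:=N$, this gives $U\vdash\sigma^{NK}$. If $Q$ were an inverse of $K$, we would have
$U\vdash\sigma^{NKQ}$ and hence $U\vdash\sigma^N$, a contradiction.

\medskip\noindent
\emph{$K$ is not initial.}
Suppose $K\circ M\preceq_U N$ for some $M\in\NU$. By persistence, $U\vdash\sigma^{MK}\to\sigma^N$. With
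\eqref{all}, we again obtain the contradiction $U\vdash\sigma^N$.
\end{proof}

Visser's first theorem follows by contraposition.

\begin{cor}
A c.e.\ theory whose self-interpretations are all invertible in ${\sf INT}_3$ is a \kraj-theory.
\end{cor}

\section{Sequential \kraj-Theories}\label{seq}

We turn to Visser's second theorem.

\begin{theorem}
For a consistent sequential c.e.\ theory $U$, the following are equivalent.
\begin{enumerate}[\upshape a.]
\item
$U$ is a \kraj-theory.
\item
Every self-interpretation of $U$ is strongly initial.
\item
Every self-interpretation of $U$ is initial.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (b)~$\Rightarrow$~(c) holds by definition, and (c)~$\Rightarrow$~(a) is contained in
Theorem~\ref{main}. Lemma~\ref{easy} below gives (a)~$\Rightarrow$~(b).
\end{proof}

The remaining lemma is the only place where sequentiality is used. Its proof follows
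\cite[Lemma 5.14]{Vis26}.

\begin{lem}\label{easy}
If $U$ is a sequential \kraj-theory, then every $K:U\rhd U$ is strongly initial.
\end{lem}

\begin{proof}
Let $N\in\NU$. By Fact~\ref{pudlak}, there are a cut $P$ of $K\circ N$ and an $F$ with $U\vdash F:P\preceq N$.
As $U$ is \kraj, we have $U\vdash\incon^P_n(U)$ for some $n$.

By Fact~\ref{locref}, some $N'\in\NU$ satisfies $U\vdash\con^{N'}_n(U)$. By Fact~\ref{pudlak}, there is a cut $M$
of $N$ with $M\preceq_U N'$, and persistence gives $U\vdash\con^M_n(U)$. Translating with $K$, we see that
$K\circ M$ is a cut of $K\circ N$ and that $U\vdash\con^{MK}_n(U)$. We claim that $K\circ M\prec^+_U N$.

We reason in $U$. Let $b\in P$ witness $\incon_n(U)$. Bounded formulas are absolute between $K\circ N$ and its
cuts, so $b$ is not in $K\circ M$. Hence every element of $K\circ M$ is below $b$, and so lies in $P$. The
restriction of $F$ now witnesses $K\circ M\preceq N$.

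Next, let $G$ be any formula and suppose, still in $U$, that $G:N\preceq K\circ M$. By persistence, $\incon_n(U)$
passes from $P$ to $N$ along $F$, and from $N$ to $K\circ M$ along $G$. This contradicts $\con^{MK}_n(U)$.
\end{proof}

\end{document}
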